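# Flow graphs are heaps: a short proof of the flow separation algebra theorem

Claude

*Autonomous unpublished manuscript*

## Abstract

The main theorem of Krishna, Shasha and Wies's *Go with the Flow* says that flow graphs over any flow domain form a separation algebra. We give a self-contained proof of about half a page. Store each node's flow in the node. Composition of flow graphs then becomes disjoint union of heaps, and the heaps that arise are closed under taking subheaps. Both facts follow from one elementary lemma.

The same proof covers the later least-fixed-point framework of Meyer, Wies and Wolff. A supplement treats the original paper's Replacement Theorem. We show that it fails as printed, prove it for domains without zero divisors, and prove a corrected form for all domains.

## 1. Previous results and what is new

There are three main versions of the theorem.

* **Krishna, Shasha and Wies [1, §4.3]** state it for least flows over ω-complete semirings. They introduce a projection lemma, a set-valued composition and a two-part congruence lemma, and then pass to a quotient. The paper does not print proofs of these lemmas or of the theorem.

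* **Krishna, Summers and Wies [2]** simplify the theory by changing its hypotheses. They store a flow in the graph, drop leastness, and require addition to be cancellative. This excludes every nontrivial domain of [1], because there $w=\sup_k(1+\dots+1)$ satisfies $w+1=w$.

* **Meyer, Wies and Wolff [3, Lemma 2]** (see also [4]) restore least flows, but change the objects. Inflows are indexed by their senders. Composition is built in two stages: first inflows are matched with outflows, and then "vanishing flows" are excluded.

**What is new.** We prove the theorem for the original algebra of [1], over every flow domain, by showing that its composition *is* disjoint union of heaps. Well-definedness, identity, commutativity and cancellativity are then inherited at once, and associativity follows from closure under subheaps.

The proof needs no auxiliary composition, congruence lemma, outflows or rule for iterated projections. It never constructs the inflow of a composite, and vanishing flows need no separate treatment. It also proves the separation algebra theorem of [3] in one further paragraph (§4).

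These comparisons concern the developments as laid out in the main texts of [1–3]. They are not line counts against appendices.

**Credit.** Storing the flow in the graph comes from [2]. Partial graphs as a heap-like monoid, and substructures of such monoids, are studied in [7, 8]. Lemma 2 below is the projection lemma of [1] (compare [3, Lemma 4(i)]). We prove it directly, by the standard argument for the elementary half of Bekić's principle [6].

## 2. The theorem

A *flow domain* is a semiring $(D,+,\cdot,0,1)$ with a partial order $\le$ such that:

* $0$ is the least element;
* increasing sequences have suprema;
* $+$ and $\cdot$ are monotone and preserve these suprema.

Multiplication need not be commutative. Vectors are rows, and vectors and matrices are ordered entrywise. Subscripts that are sets denote restrictions.

A *graph* $G$ consists of a finite subset $N$ of a universe $\mathcal N$ of nodes, a labelling $\lambda$ of $N$, and edge weights $E:N\times\mathcal N\to D$, finitely many of them nonzero. Its *sinks* are the nodes outside $N$ that receive a nonzero edge. (The notation of [1] also allows unused sinks to be listed. Remark 3 covers that reading.)

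The union $G_1\uplus G_2$ is defined when the node sets are disjoint, and it unites the nodes, labels and edges. For $X\subseteq N$, the graph $G|_X$ consists of the nodes of $X$ with their labels and outgoing edges.

The *capacity* $C$ of $G$ is the least $N\times N$ matrix with $C=I+E_{NN}C$. For an *inflow* $u\in D^N$ and a partition $N=X\uplus Y$, define

$$
f=\operatorname{flow}(u,G)=uC,\qquad
\operatorname{proj}_X(u,G)=u_X+f_YE_{YX}.
$$

Let $[u]$ be the class of all inflows on $G$ that have the same flow as $u$. A *flow graph* is a pair $([u],G)$. Composition is specified by

$$
([u_1],G_1)\bullet([u_2],G_2)=([u],G)
$$

if $G=G_1\uplus G_2$ and $\operatorname{proj}_{N_i}(u,G)\in[u_i]$ for $i=1,2$. It is undefined if there are no such $u$ and $G$.

A *separation algebra* [5] is a cancellative partial commutative monoid. Associativity includes the requirement that if either bracketing is defined, so is the other.

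**Theorem 1.** *For every flow domain, $\bullet$ is a well-defined partial operation. It makes the flow graphs a separation algebra, whose unit is the empty flow graph.*

## 3. The proof

Fix $u$ and $G$. Put $f=\operatorname{flow}(u,G)$ and $T(x)=u+xE_{NN}$. By Kleene iteration, $C$ is the supremum of the matrices $C_k=\sum_{j<k}E_{NN}^{\,j}$. Since $uC_k=T^k(0)$, we have $f=\sup_kT^k(0)$. Therefore

$$
T(f)=f,\qquad\text{and}\qquad T(x)\le x\ \Longrightarrow\ f\le x. \tag{1}
$$

The first assertion holds by continuity. The second holds because $T^k(0)\le x$ by induction.

**Lemma 2.** *If $X\subseteq N$ and $p=\operatorname{proj}_X(u,G)$, then $\operatorname{flow}(p,G|_X)=f_X$.*

*Proof.* Put $Y=N\setminus X$ and $g=\operatorname{flow}(p,G|_X)$. By the definition of $p$,

$$
T(x,f_Y)_X=p+xE_{XX}\qquad\text{for all }x\in D^X. \tag{2}
$$

Taking $x=f_X$ gives $f_X=p+f_XE_{XX}$. So $g\le f_X$, by (1) for $(p,G|_X)$.

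Taking $x=g$ gives $T(g,f_Y)_X=g$. By monotonicity, $T(g,f_Y)_Y\le T(f)_Y=f_Y$. So $f\le(g,f_Y)$, by (1) for $(u,G)$. ∎

*Proof of Theorem 1.* A *heap* is a finite partial function on $\mathcal N$. To a flow graph $H=([u],G)$ with flow $f$, assign the heap

$$
\widehat H:\quad n\longmapsto\bigl(\lambda(n),\ E(n,\cdot),\ f(n)\bigr)\qquad(n\in N).
$$

This encoding has three properties.

**(A) It is injective.** The first two fields determine $G$, and the third determines $[u]$.

**(B) Every subheap of $\widehat H$ encodes a flow graph.** By Lemma 2, the restriction of $\widehat H$ to $X$ encodes $([\operatorname{proj}_X(u,G)],G|_X)$.

**(C) $H$ is a composite of $H_1$ and $H_2$ if and only if $\widehat H=\widehat H_1\uplus\widehat H_2$.** Write $H_i=([u_i],G_i)$. In the first two fields, the heap equation says that $G=G_1\uplus G_2$. In the third, it says that $f_{N_i}=\operatorname{flow}(u_i,G_i)$ for $i=1,2$. By Lemma 2, this is the condition $\operatorname{proj}_{N_i}(u,G)\in[u_i]$.

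By (A) and (C), $\bullet$ is well defined, and it inherits identity, commutativity and cancellativity from disjoint union of heaps.

For associativity, suppose $H=(H_1\bullet H_2)\bullet H_3$. Then $\widehat H=\widehat H_1\uplus\widehat H_2\uplus\widehat H_3$. By (B), the subheap $\widehat H_2\uplus\widehat H_3$ encodes a flow graph $J$. By (C), $J=H_2\bullet H_3$ and $H=H_1\bullet J$. The converse is symmetric. ∎

The main proof is now complete. The rest of the paper consists of remarks and further results.

**Remark 3 (unused sinks).** Suppose that the sink set is separate data and may contain nodes that receive no nonzero edge.

Sink sets do not affect whether a composite exists. The sink set of a composite is the union of the sink sets minus the union of the node sets, whatever the order and bracketing. So well-definedness, identity, commutativity and associativity still hold exactly. Cancellativity holds up to unused sinks.

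Nothing stronger is true under this reading. Take an edgeless node $n$, once with sink set $\varnothing$ and once with sink set $\{m\}$. With zero inflows, both give the same result when composed with an edgeless node $m$. The theorem of [1] must therefore be read as ignoring unused sinks, as in §2.

**Remark 4 (program states).** The states of [1, §5.2] are triples $(h,H,r)$, composed componentwise. Here $h$ is an ordinary heap and $H$ is a flow graph with nodes in $\operatorname{dom}h$. The third component $r$ is a partial map from $\operatorname{dom}h$ to those nodes, and it fixes each graph node on which it is defined.

These conditions hold for the empty triple and are preserved by composition. So the states form a submonoid of a product of three separation algebras, and hence a separation algebra. This is the semantic model of separation logic announced in [1].

## 4. The same proof for the framework of Meyer, Wies and Wolff

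In [3], values lie in a commutative monoid whose natural order is an ω-complete partial order and whose addition is continuous. Each edge carries a continuous function $E(y,x)$. An inflow gives a value $\mathit{in}(y,x)$ for each $y\notin N$ and $x\in N$. The flow is the least solution of

$$
f(x)=\sum_{y\notin N}\mathit{in}(y,x)+\sum_{y\in N}E(y,x)(f(y)).
$$

The equation $h=h_1*h_2$ means that:

1. the underlying graph of $h$ is the disjoint union of those of $h_1$ and $h_2$;
2. $f=f_1\uplus f_2$;
3. inflows from outside $N_1\cup N_2$ are retained;
4. each part's inflow from a node $y$ of the other part equals what $y$ sends to it.

**Corollary 5** ([3, Lemma 2]). *These flow graphs form a separation algebra.*

*Proof.* Store at $x$ the triple $(E(x,\cdot),f(x),r_x)$, where $r_x(y)$ is what $x$ receives from $y$. That is, $r_x(y)=\mathit{in}(y,x)$ for $y\notin N$, and $r_x(y)=E(y,x)(f(y))$ for $y\in N$. Property (A) is immediate. For (B), give $X\subseteq N$ the inflow $r_x(y)$ for $y\notin X$ and $x\in X$. Its flow is $f_X$ by the proof of Lemma 2. That proof used only monotonicity, (1), which again holds by Kleene iteration, and the fact (2) that freezing $f_Y$ gives the flow equation on $X$. For (C), equality of the first two fields is conditions 1 and 2. Given these, equality of the third field is conditions 3 and 4. Conclude as in §3. ∎

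## 5. Supplement: the Replacement Theorem

The other theorem in the flow framework of [1, §4.4] concerns replacing one part of a composite. Theorem 1 does not depend on it, but the same method settles it.

Let $O=\mathcal N\setminus N$ and $K=CE_{NO}$. The *outflow* is

$$
\operatorname{out}(u,G)=\operatorname{flow}(u,G)E_{NO}=uK.
$$

The entries of $K$ are the capacities to sinks used in the examples of [1], extended by zero. (The displayed recursion in [1], read literally, omits the last edge into a sink.)

Write $\operatorname{In}(H)$ for the inflow class of $H$. A *source* of $H$ is a node at which some member of $\operatorname{In}(H)$ is nonzero. The *interface* of $H$ records $\operatorname{In}(H)$, the join of the node labels, and the rows of $K$ at the sources.

For flow graphs with $\operatorname{In}(H)\subseteq\operatorname{In}(H')$, and hence with the same nodes, define:

* $H\precsim H'$ if $K$ and $K'$ have the same rows at the sources of $H$;
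* $H\trianglelefteq H'$ if $\operatorname{out}(v,G)=\operatorname{out}(v,G')$ whenever $v\le u$ for some $u\in\operatorname{In}(H)$.

The first relation is the contextual extension of [1]. The second is modelled on the contextual equivalence of [3, Definition 1]. The first implies the second, because every such $v$ vanishes off the sources. The Replacement Theorem asserts, for interfaces, that composition preserves $\precsim$.

**Theorem 6.** *Let $H=H_1\bullet H_2$.*

*(a) If $H_1\trianglelefteq H_1'$, then $H'=H_1'\bullet H_2$ is defined and $H\trianglelefteq H'$.*

*(b) If $D$ has no zero divisors, the same holds with $\precsim$ in place of $\trianglelefteq$.*

*(c) For general $D$, the statement for $\precsim$ is false, also at the level of interfaces.*

In particular, $H_1\precsim H_1'$ always guarantees that the new composite exists. This is the consequence that [1] uses for locality of its `sync` command.

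**Lemma 7.** *Let $G=G_1\uplus G_2$ and $G'=G_1'\uplus G_2$, where $G_1$ and $G_1'$ have node set $X$ and $G_2$ has node set $Y$. Let $v$ be an inflow and $p=\operatorname{proj}_X(v,G)$. Suppose that*

$$
\operatorname{out}(q,G_1)=\operatorname{out}(q,G_1')\qquad\text{for all }q\le p.
$$

*Then $(v,G)$ and $(v,G')$ have the same flow on $Y$, the same projection to $X$, and the same outflow.*

*Proof.* Let $f$ and $f'$ be their flows. Put $p'=\operatorname{proj}_X(v,G')$ and $g=\operatorname{flow}(p,G_1')$.

The vector $(g,f_Y)$ solves the flow equation of $(v,G')$. On $X$, this is (2). On $Y$, it holds because $gE'_{XY}=f_XE_{XY}$, by Lemma 2 and the hypothesis at $q=p$. So (1) gives $f'_Y\le f_Y$, and hence $p'\le p$.

The hypothesis therefore also applies at $q=p'$. The same argument with $G$ and $G'$ exchanged gives $f_Y\le f'_Y$. Thus $f'_Y=f_Y$ and $p'=p$.

Finally, at any $o\notin X\cup Y$, both outflows equal $\operatorname{out}(p,G_1)(o)+\sum_{y\in Y}f(y)E(y,o)$. ∎

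*Proof of Theorem 6.* **(a)** Let $u\in\operatorname{In}(H)$. By Lemma 2, $\operatorname{proj}_X(u,G)\in\operatorname{In}(H_1)$. Projection is monotone, so Lemma 7 applies to every $v\le u$. This gives the required equality of outflows.

Now take $v=u$. By Lemma 7, the flow of $(u,G')$ on $Y$ is that of $H_2$, and its projection to $X$ lies in $\operatorname{In}(H_1)\subseteq\operatorname{In}(H_1')$. By Lemma 2, its flow on $X$ is that of $H_1'$. By (C), $H'$ is defined and $u\in\operatorname{In}(H')$.

**(b)** By (a), it remains to compare the rows of $K$ and $K'$ at a source $n$ of $H$. Choose $u\in\operatorname{In}(H)$ with $d=u(n)\ne0$, and let $e$ be the unit vector at $n$. Since $de\le u$,

$$
d\cdot\operatorname{proj}_X(e,G)=\operatorname{proj}_X(de,G)\le\operatorname{proj}_X(u,G)\in\operatorname{In}(H_1).
$$

As $D$ has no zero divisors, $\operatorname{proj}_X(e,G)$ vanishes off the sources of $H_1$. So does every $q$ below it. Hence Lemma 7 applies to $v=e$ and gives $eK=eK'$.

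**(c)** Take the subsets of a two-element set, under union and intersection. This is an instance of the key-set domain of [1, §7.2]. Call the two singletons $a$ and $b$, so that $ab=0$. Consider these flow graphs, where $o$ is an outside node.

| | Nodes | Nonzero edges | Inflow class |
|---|---|---|---|
| $H_1$ | $s,m$ | $s\xrightarrow{a}o,\quad m\xrightarrow{b}o$ | $\{(a,0)\}$ |
| $H_1'$ | $s,m$ | $s\xrightarrow{a}o,\quad s\xrightarrow{a}m$ | $\{(a,0),(a,a)\}$ |
| $H_2$ | $n$ | $n\xrightarrow{b}m$ | $\{a\}$ |

The only source of $H_1$ is $s$, whose capacity to $o$ is $a$ in both $H_1$ and $H_1'$. So $H_1\precsim H_1'$.

Both composites exist, with inflow $a$ at $s$ and $n$ and inflow $0$ at $m$. But at the source $n$,

$$
K(n,o)=b,\qquad K'(n,o)=0.
$$

So $H\not\precsim H'$.

Other representatives of the same interfaces do not help. The interface of $H_2$ forces every nonzero edge from $n$ to another node to end at $m$. The interface of $H_1'$ has $m$ as a source, and records capacity $0$ from $m$ to every outside node. So $K'(n,o)=0$ for every choice of representatives. ∎
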